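\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ithm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{\Large\bf Negative structure constants\\[2mm]
for Macdonald and Heckman--Opdam polynomials\\[2mm]
in every type other than $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The structure constants of Macdonald polynomials are nonnegative in the Weyl
character and Hall--Littlewood cases for every root system. In type $A$ they are
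expected to be nonnegative for all $0\le q,t<1$. We show that the corresponding
statement is false for every other irreducible reduced root system. For a non-simply-laced
system it fails whenever $t<q$. For Heckman--Opdam polynomials of multiplicity
$k$ it fails for all $k>1$ in the non-simply-laced types, and for all $k>2$ in
types $D$ and $E$. It follows that products of $q$-Whittaker polynomials expand
nonnegatively for all $0<q<1$ if and only if the root system is of type $A$.
\end{abstract}

\section{Introduction.}

Stanley \cite{St} conjectured that the suitably normalized structure constants
of Jack polynomials are polynomials with nonnegative coefficients in the Jack
parameter. For Macdonald polynomials of type $A$, the structure constants are
likewise expected to be nonnegative numbers when $0\le q,t<1$ (see \cite{Mat}).
Both families are defined for an arbitrary root system $R$. We ask here whether
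this nonnegativity is a property of root systems in general, and we answer in
the negative for each type other than $A$.

Write
\[
P_\lambda P_\mu=\sum_\nu c_{\lambda\mu}^{\nu}P_\nu
\]
for the monic Macdonald polynomials of $R$ with parameters $(q,t)$, or for the
Heckman--Opdam (Jacobi) polynomials of multiplicity $k$. The latter are the
limits of the former as $q\to1$ with $t=q^k$.

The positive results that hold uniformly in $R$ are the following. For $t=q$,
and for $k=1$, the $c_{\lambda\mu}^\nu$ are tensor product multiplicities. For
$q=0$ they are nonnegative by the gallery formulas of Parkinson \cite{P} and
Schwer \cite{Sc}. For $k=1/2$ the $P_\lambda$ are spherical functions on a
compact symmetric space, and nonnegativity follows from positive definiteness.
In rank one it is classical; Gasper \cite{G} determined its exact range for
Jacobi polynomials. At $t=0$ the $P_\lambda$ are the $q$-Whittaker polynomials,
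that is, the graded characters of local Weyl modules over the current algebra
\cite{CI}. Their structure constants in type $A$ are nonnegative for $0<q<1$
(see Appendix~\ref{sec:app}).

For general parameters, Yip \cite{Y} expressed $c_{\lambda\mu}^\nu$ as a sum over
alcove walks, with terms of both signs. The Pieri formulas of van Diejen
\cite{vD99} and of van Diejen and Emsiz \cite{vDE} give
$c_{\lambda\mu}^\nu$ for certain small $\mu$. Our examples with $\mu$ a root can
also be extracted from these formulas, and those in types $B$ and $C$ may be
familiar to specialists. The examples in part (4) below require $\mu$ to be
large. For a different positivity question, on connection coefficients in type
$BC$, a negative answer was given by R\"osler and Voit \cite{RV}.

Our main result is the following (Theorem~\ref{thm:main}).

\begin{ithm}
Let $R$ be an irreducible reduced root system. Some $c_{\lambda\mu}^\nu$ is
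negative in each of the following cases:
\begin{enumerate}
\item[\rm(1)] Macdonald polynomials, $R$ not simply laced, $0\le t<q<1$;
\item[\rm(2)] Macdonald polynomials, $R$ of type $D$ or $E$, $0\le t<1$ and
$\frac{1+2t}{2+t}<q<1$;
\item[\rm(3)] Jacobi polynomials, $R$ not simply laced, $k>1$;
\item[\rm(4)] Jacobi polynomials, $R$ of type $D$ or $E$, $k>2$.
\end{enumerate}
\end{ithm}

The strict inequalities $t<q$ and $k>1$ cannot be relaxed to weak ones, since
$t=q$ and $k=1$ give Weyl characters. We do not settle the conjectures in
type $A$. Nor do we decide the range $0<q<t$ or $0<k<1$ in general, or the range
$1<k\le2$ in type $D$.

The proof sends one weight to infinity along an edge of the dominant chamber.
The structure constants then tend to branching coefficients for a Levi
subsystem. This is a version along a wall of the asymptotics studied in
\cite{vD03}. One branching coefficient can be computed exactly from the
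level-zero action of the affine Weyl group, in the manner of Cherednik
\cite{C}, and it gives (1)--(3). For (4) we also send the second weight to
infinity, and obtain a power series given by a triple integral. This series
grows faster along the imaginary axis than along the positive real axis, so its
coefficients cannot all be nonnegative.

In \S\ref{sec:prelim} we set up notation. In \S\ref{sec:main} we state the
theorem and deduce it from four propositions. The first two are proved in
\S\ref{sec:limit}, the third in \S\ref{sec:mean}, and the fourth in
\S\ref{sec:D4}. Appendix~\ref{sec:app} recalls the type $A$ case at $t=0$.

\section{Macdonald polynomials and Jacobi polynomials.}\label{sec:prelim}

\subsection{Root data.}

Let $R$ be an irreducible reduced root system with positive roots $R^+$, simple
roots $\alpha_i$, $i\in I$, Weyl group $W$, invariant inner product
$(\cdot,\cdot)$, and weight lattice $P$. Let $\theta$ be the highest root, $\vt$
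the highest short root, and $h=\Ht\theta+1$ the Coxeter number. In the
simply-laced case every root counts as both short and long. Type $D$ means
$D_n$ with $n\ge4$.

For $J\subset I$, let $R_J$, $W_J$, and $Q_J$ be the corresponding root system,
Weyl group, and root lattice. Put $Q_J^+=\sum_{j\in J}\BZ_{\ge0}\alpha_j$ and
$Q^+=Q_I^+$. We write $\mu\le\lambda$ if $\lambda-\mu\in Q^+$. A weight
$\lambda\in P$ is $J$-dominant if $\pair{\lambda}{\alpha_j^\vee}\ge0$ for all
$j\in J$. The $e^\mu$, $\mu\in P$, are regarded as characters of a compact torus.

\subsection{Orthogonal polynomials.}

We treat two cases together. In the \emph{Macdonald case}, $0<q<1$, $0\le t<1$,
and
\[
\Delta_J=\prod_{\alpha\in R_J}\frac{(e^\alpha;q)_\infty}{(te^\alpha;q)_\infty},
\qquad (x;q)_n=\prod_{j=0}^{n-1}(1-q^jx).
\]
In the \emph{Jacobi case}, $\Delta_J=\prod_{\alpha\in R_J}|1-e^\alpha|^{k_\alpha}$.
Here $k_\alpha>0$ equals $k_s$ on short roots and $k_l$ on long roots, and we
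write $k$ if it is constant. Put
\[
\av{f}_J=\int f\Delta_J\Big/\int\Delta_J,\qquad \av{f}=\av{f}_I,
\]
where the integrals are taken against Haar measure.

For $J$-dominant $\lambda$, let $P_\lambda^J$ be the unique $W_J$-invariant
element of $\BR[P]$ with the following properties. It is supported on
$\lambda-Q_J^+$, its coefficient at $e^\lambda$ is $1$, and it is orthogonal,
for $\av{f\bar g}_J$, to the $W_J$-orbit sums of all other $J$-dominant weights
in $\lambda-Q_J^+$. Up to a $W_J$-invariant exponential factor, $P^J_\lambda$ is
the product of the usual polynomials of the components of $R_J$. The
$P_\lambda^J$ form an orthogonal basis of $\BR[P]^{W_J}$ (\cite{Mac2},
\cite[Part I]{HS}), and they depend continuously on the parameters. We put
$P_\lambda=P_\lambda^I$, and define structure constants and branching
coefficients by
\[
P_\lambda P_\mu=\sum_\nu c_{\lambda\mu}^\nu P_\nu,\qquad
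P_\mu=\sum_\kappa b_\mu^\kappa P_\kappa^J .
\]
If $\kappa$ is fixed by $W_J$, then $P_\kappa^J=e^\kappa$, and hence
\begin{equation}\label{eq:b}
b_\mu^\kappa=\av{e^{-\kappa}P_\mu}_J .
\end{equation}

\subsection{Eigenoperators.}\label{subsec:op}

In the Macdonald case, for a coweight $\sigma$ put
\[
T_\sigma e^\mu=q^{\pair{\mu}{\sigma}}e^\mu,\qquad
A_\sigma=\prod_{\substack{\alpha\in R\\ \pair{\alpha}{\sigma}>0}}
\frac{(te^\alpha;q)_{\pair{\alpha}{\sigma}}}{(e^\alpha;q)_{\pair{\alpha}{\sigma}}}.
\]
Suppose that $\pi$ is a minuscule coweight or that $\pi=\theta^\vee$. Then every
$P_\lambda$ is an eigenfunction of
\[
D_\pi=\sum_{\sigma\in W\pi}A_\sigma(T_\sigma-1)
\]
(\cite{Mac2}; see also \cite{vDE}). We expand $A_\sigma$ in the ring
$\mathcal A=\BR[[e^{-\alpha_i}: i\in I]]$. Its constant term is $t^{N(\sigma)}$,
where $N(\sigma)=\sum_{\alpha\in R^+}\max(\pair{\alpha}{\sigma},0)$. Hence
$D_\pi e^\mu$ equals $E(\mu)e^\mu$ plus lower terms, where
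\begin{equation}\label{eq:E}
E(\mu)=\sum_{\sigma\in W\pi}t^{N(\sigma)}\bigl(q^{\pair{\mu}{\sigma}}-1\bigr).
\end{equation}
The eigenvalue of $P_\lambda$ is therefore $E(\lambda)$.

In the Jacobi case, put $\rho_k=\frac12\sum_{\alpha\in R^+}k_\alpha\alpha$ and
$E(\mu)=(\mu+2\rho_k,\mu)$. Then $P_\lambda$ is an eigenfunction, with eigenvalue
$E(\lambda)$, of the operator \cite{HS}
\[
Le^\mu=(\mu,\mu)e^\mu+\sum_{\alpha\in R^+}k_\alpha(\mu,\alpha)
\frac{1+e^{-\alpha}}{1-e^{-\alpha}}\,e^\mu .
\]
Equivalently, the coefficients of $P_\lambda=\sum_\mu p_\mu e^\mu$ satisfy
\begin{equation}\label{eq:rec}
(E(\lambda)-E(\mu))\,p_\mu
=2\sum_{\alpha\in R^+}k_\alpha\sum_{j\ge1}(\mu+j\alpha,\alpha)\,p_{\mu+j\alpha}.
\end{equation}

\begin{lem}\label{lem:sep}
In the Macdonald case assume $t>0$. If $\mu<\lambda$ are dominant, then
$E(\mu)<E(\lambda)$.
\end{lem}

\begin{proof}
In the Macdonald case write $t=q^k$ with $k>0$. The number
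$N(\sigma)-\frac12\sum_{\alpha\in R^+}\pair{\alpha}{\sigma}$ is constant on $W\pi$.
So in both cases $E(\mu)$ is a strictly convex $W$-invariant function of
$\mu+\rho_k$. The point $\mu+\rho_k$ lies in the convex hull of
$W(\lambda+\rho_k)$ and is not a vertex. This gives the inequality.
\end{proof}

\section{Negativity theorem.}\label{sec:main}

\subsection{Statement.}

\begin{thm}\label{thm:main}
In each of the following cases there are dominant weights $\lambda,\mu,\nu$ with
$c_{\lambda\mu}^\nu<0$.
\begin{enumerate}
\item[\rm(1)] The Macdonald case, with $R$ not simply laced and $t<q$.
\item[\rm(2)] The Macdonald case, with $R$ of type $D$ or $E$ and
$q>\frac{1+2t}{2+t}$.
\item[\rm(3)] The Jacobi case, with $R$ of type $B$, $C$, or $F$ and $2k_l>k_s+1$,
or with $R$ of type $G_2$ and $3k_l>k_s+2$. This includes $k_s=k_l>1$.
\item[\rm(4)] The Jacobi case, with $R$ of type $D$ or $E$ and $k>2$.
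\end{enumerate}
\end{thm}

Taking $t=0$ and using Appendix~\ref{sec:app}, we obtain the following.

\begin{cor}\label{cor:whit}
The structure constants of the $q$-Whittaker polynomials of $R$ are all
nonnegative for every $0<q<1$ if and only if $R$ is of type $A$. Nonnegativity
fails for every $0<q<1$ if $R$ is not simply laced, and for every $1/2<q<1$ if
$R$ is of type $D$ or $E$.
\end{cor}

\subsection{Reduction to four propositions.}\label{subsec:red}

\begin{prop}[proved in \S\ref{subsec:face}]\label{prop:face}
Let $J\subset I$ and let $\lambda$ be dominant. The sum of the terms of
$P_\lambda$ with exponents in $\lambda-Q_J^+$ is $P_\lambda^J$. Consequently,
every structure constant of a connected subdiagram of the Dynkin diagram is a
structure constant of $R$.
\end{prop}

Every diagram not of type $A$ contains $B_2$, $G_2$, or $D_4$. For these three
systems we choose $J$ as below. We let $\omega$ and $\pi$ be the fundamental
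weight and the fundamental coweight of the single node outside $J$.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
R&J&\omega&\pi\\\hline
B_2&\text{the short simple root}&\vt&\text{minuscule}\\
G_2&\text{the short simple root}&\theta&\theta^\vee\\
D_4&\text{the three end nodes}&\theta&\theta^\vee
\end{array}
\end{equation}
Define $\Phi\in\mathcal A$, in the Macdonald and Jacobi cases respectively, by
\[
\Phi=\prod_{\alpha\in R^+\setminus R_J}
\frac{(te^{-\alpha};q)_\infty}{(e^{-\alpha};q)_\infty},
\qquad
\Phi=\prod_{\alpha\in R^+\setminus R_J}(1-e^{-\alpha})^{-k_\alpha}.
\]

\begin{prop}[proved in \S\ref{subsec:lim}]\label{prop:lim}
Let $R$, $J$, $\omega$ be as in \eqref{eq:table}, and let $m\to\infty$.
\begin{enumerate}
\item[\rm(1)] For $J$-dominant $\lambda$, we have
$e^{-m\omega}P_{m\omega+\lambda}\to\Phi P_\lambda^J$ coefficientwise.
\item[\rm(2)] For dominant $\mu$ and $J$-dominant $\kappa$, we have
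$c_{m\omega,\,\mu}^{m\omega+\kappa}\to b_\mu^\kappa$.
\end{enumerate}
\end{prop}

Let $m_\vt$ be the sum of $e^\beta$ over all short roots $\beta$, and put
$\gamma(R)=-\av{m_\vt}$. The only dominant weight below $\vt$ is $0$, so
$P_\vt=m_\vt+\gamma(R)$.

\begin{prop}[proved in \S\ref{sec:mean}]\label{prop:mean}
In the Macdonald case,
\begin{equation}\label{eq:gammaM}
\gamma(R)=\frac{1-t}{1-qt^{h-1}}
\sum_{\substack{\beta\in R^+\\ \beta\text{ \rm short}}}
\bigl(t^{\Ht\beta-1}+q\,t^{h-1-\Ht\beta}\bigr).
\end{equation}
In the Jacobi case, if $N_s$ is the number of short roots, then
\begin{equation}\label{eq:gammaJ}
\gamma(R)=\frac{k_sN_s}{1+\pair{\rho_k}{\vt^\vee}} .
\end{equation}
\end{prop}

\begin{prop}[proved in \S\ref{sec:D4}]\label{prop:D4}
In the Jacobi case for $R=D_4$, with $J$ as in \eqref{eq:table}, the limit
$g_j=\lim_{n\to\infty}b_{n\theta}^{(n-j)\theta}$ exists for each $j\ge0$. If
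$k>2$, then $g_j<0$ for infinitely many $j$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:face} and \ref{prop:lim}\,(2), it is enough to find a
negative branching coefficient in the relevant line of \eqref{eq:table}.
Part (4) thus follows from Proposition~\ref{prop:D4}.

For the other parts we use $b_\vt^0$. We have $\av{e^\beta}_J=0$ for
$\beta\notin Q_J$, and $R_J$ consists of $|J|$ orthogonal copies of $A_1$ formed
by short roots. Hence \eqref{eq:b} gives
\begin{equation}\label{eq:b0}
b_\vt^0=\gamma(R)-|J|\,\gamma(A_1).
\end{equation}

The heights of the positive short roots are $1,2$ in $B_2$ and $1,2,3$ in $G_2$.
In $D_4$ the heights $1,2,3,4,5$ occur $4,3,3,1,1$ times. So \eqref{eq:gammaM}
gives
\begin{align*}
\gamma(A_1)&=1+\frac{q-t}{1-qt},&
\gamma(B_2)&=1+\frac{(q-t)t}{1-qt^3},\\
\gamma(G_2)&=1+\frac{(q-t)t^2}{1-qt^5},&
\gamma(D_4)&=4+\frac{(q-t)(1+t^2)^2}{1-qt^5}.
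\end{align*}
For $B_2$ and $G_2$, the coefficient $b_\vt^0$ therefore equals
\[
-\frac{(q-t)(1-t)(1+qt^2)}{(1-qt)(1-qt^3)}
\qquad\text{and}\qquad
-\frac{(q-t)(1-t^2)(1+qt^3)}{(1-qt)(1-qt^5)},
\]
respectively. This proves (1).

For $D_4$ we get
\[
b_\vt^0=1-(q-t)\left(\frac{3}{1-qt}-\frac{(1+t^2)^2}{1-qt^5}\right).
\]
The hypothesis of (2) says that $2(q-t)>1-qt$; in particular $q>t$. It also gives
\[
q(1+2t^2)-t(2+t^2)>\frac{(1-t)^3(1+t)}{2+t}>0 .
\]
The left side, multiplied by $t$, equals $(1-qt^5)-(1+t^2)^2(1-qt)$. Hence
$(1+t^2)^2/(1-qt^5)\le1/(1-qt)$, and $b_\vt^0\le1-2(q-t)/(1-qt)<0$. This
proves (2).

In the Jacobi case, \eqref{eq:gammaJ} gives
\[
\gamma(A_1)=\frac{2k_s}{1+k_s},\qquad
\gamma(B_2)=\frac{4k_s}{1+k_s+2k_l},\qquad
\gamma(G_2)=\frac{6k_s}{1+2k_s+3k_l}.
\]
So $b_\vt^0$ has the sign of $1+k_s-2k_l$ for $B_2$, and of $2+k_s-3k_l$ for
$G_2$. This proves (3).
\end{proof}

\begin{rem}
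In the Jacobi case for $D_4$, formula \eqref{eq:b0} gives
$b_\vt^0=6k(3-k)/((1+k)(1+5k))$, which is negative only for $k>3$. This is why
(4) needs Proposition~\ref{prop:D4}.
\end{rem}

\section{Proofs of Propositions \ref{prop:face} and \ref{prop:lim}.}\label{sec:limit}

\subsection{Proof of Proposition \ref{prop:face}.}\label{subsec:face}

By continuity we may assume $t>0$ in the Macdonald case. Let $f$ be the part of
$P_\lambda$ supported on $\lambda-Q_J^+$. It is $W_J$-invariant. Let $D$ be
$D_{\theta^\vee}$ or $L$, according to the case. Let $D^J$ be obtained from $D$
by expanding its coefficients in $\mathcal A$ and setting $e^{-\alpha_i}=0$ for
$i\notin J$. Then $D^Jf=E(\lambda)f$, and $D^Je^\mu$ equals $E(\mu)e^\mu$ plus
lower terms.

We claim that $P_\lambda^J$ is also an eigenfunction of $D^J$. In the Jacobi
case, $D^J$ is the operator $L$ of $R_J$ plus the derivative along
$\sum_{\alpha\in R^+\setminus R_J}k_\alpha\alpha$. This vector is orthogonal to
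$R_J$, so the claim holds. In the Macdonald case,
\[
D^J=\sum_{\sigma\in W\theta^\vee}t^{n(\sigma)}A_\sigma^J(T_\sigma-1),\qquad
n(\sigma)=\sum_{\alpha\in R^+\setminus R_J}\max(\pair{\alpha}{\sigma},0),
\]
where $A^J_\sigma$ is defined as $A_\sigma$ but with $R_J$ in place of $R$. The
function $n$ is constant on $W_J$-orbits. Each $\sigma$ is the coroot of a long
root $\alpha$, and there are two possibilities.
\begin{itemize}
\item If $\alpha\in R_J$, the sum over the orbit $W_J\sigma$ is a multiple of the
operator $D_{\theta^\vee}$ of one component of $R_J$.
\item If $\alpha\notin R_J$, then $\sigma$ is minuscule or zero on each
component. The sum of the $A^J_\sigma$ over the orbit is then a constant
\cite{Mac2}. The sum of the $A^J_\sigma T_\sigma$ is a product of the minuscule
operators of the components and a $W_J$-invariant shift.
\end{itemize}
In both cases $P^J_\lambda$ is an eigenfunction by \S\ref{subsec:op}, which
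proves the claim. Comparing leading terms, its eigenvalue is $E(\lambda)$.

Suppose that $f\ne P_\lambda^J$, and let $\mu$ be a maximal exponent of the
difference. Then $\mu<\lambda$ and $E(\mu)=E(\lambda)$. The weight $\mu$ is
$J$-dominant and lies in $\lambda-Q_J^+$, so it is dominant. This contradicts
Lemma~\ref{lem:sep}. Hence $f=P_\lambda^J$.

Now keep only the exponents in $\lambda+\mu-Q_J^+$ in the expansion of
$P_\lambda P_\mu$. We obtain
\[
P_\lambda^JP_\mu^J=\sum_{\nu\in\lambda+\mu-Q_J^+}c_{\lambda\mu}^\nu P_\nu^J .
\]
Every dominant weight of $R_J$ is the restriction of a dominant weight of $R$,
so the second assertion follows. \qed

\subsection{Proof of Proposition \ref{prop:lim}.}\label{subsec:lim}

Put $\lambda_m=m\omega+\lambda$, which is dominant for large $m$, and write
\[
F_m^\lambda=e^{-\lambda_m}P_{\lambda_m}=\sum_{\beta\in Q^+}f_m(\beta)e^{-\beta}.
\]
For $\beta\in Q^+$, we have $\pair{\beta}{\pi}=0$ exactly when $\beta\in Q_J^+$.
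By Proposition~\ref{prop:face}, the part of $F_m^\lambda$ formed by these terms
is $e^{-\lambda}P_\lambda^J$, independently of $m$.

\paragraph{Step 1.}
We prove (1) in the Macdonald case. The eigenvalue equation for $D_\pi$ reads
\[
\sum_{\sigma\in W\pi}A_\sigma\bigl(q^{\pair{\lambda_m}{\sigma}}T_\sigma-1\bigr)F_m^\lambda
=E(\lambda_m)F_m^\lambda .
\]
In all three cases $-\pi\in W\pi$. Since $\omega$ is a positive multiple of $\pi$
under the inner product, $\pair{\omega}{\sigma+\pi}>0$ for every other
$\sigma\in W\pi$. Multiply the equation by $q^{\pair{\lambda_m}{\pi}}$ and use
\eqref{eq:E}. Write $A_{-\pi}=\sum_\beta a(\beta)e^{-\beta}$, so that $a(0)=1$.
The coefficient of $e^{-\beta}$ then gives
\[
\bigl(q^{\pair{\beta}{\pi}}-1+o(1)\bigr)f_m(\beta)
+\sum_{0\le\beta'<\beta}\bigl(a(\beta-\beta')q^{\pair{\beta'}{\pi}}+o(1)\bigr)f_m(\beta')=0 .
\]
The sum is finite. By induction on $\beta$, every $f_m(\beta)$ converges. The
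limit $F$ of $F_m^\lambda$ is the unique solution in $\mathcal A$ of
$A_{-\pi}T_{-\pi}F=F$ whose $Q_J^+$-part is $e^{-\lambda}P_\lambda^J$.

The identity $(x;q)_\infty=(x;q)_n(q^nx;q)_\infty$ shows that
$A_{-\pi}T_{-\pi}\Phi=\Phi$. Also, $T_{-\pi}$ fixes $e^{-\lambda}P_\lambda^J$.
Hence $F=\Phi e^{-\lambda}P_\lambda^J$.

\paragraph{Step 2.}
We prove (1) in the Jacobi case. Apply \eqref{eq:rec} to $\lambda_m$ and
$\lambda_m-\beta$, and divide by $2m$. This gives
\[
\bigl((\omega,\beta)+o(1)\bigr)f_m(\beta)
=\sum_{\alpha\in R^+}k_\alpha\sum_{j\ge1}\bigl((\omega,\alpha)+o(1)\bigr)f_m(\beta-j\alpha),
\]
where $f_m$ vanishes outside $Q^+$. Again every $f_m(\beta)$ converges. Let
$\partial e^{-\beta}=(\omega,\beta)e^{-\beta}$. The limit is the unique solution
of
\[
\partial F=\Bigl(\sum_{\alpha\in R^+}k_\alpha(\omega,\alpha)
\frac{e^{-\alpha}}{1-e^{-\alpha}}\Bigr)F
\]
with the given $Q_J^+$-part. The series $\Phi e^{-\lambda}P_\lambda^J$ is such a
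solution.

\paragraph{Step 3.}
We prove (2). Dividing the expansion of $P_{m\omega}P_\mu$ by $e^{m\omega}$ gives
\[
F_m^0\,P_\mu=\sum_{\kappa\le\mu}c_{m\omega,\,\mu}^{m\omega+\kappa}\,e^\kappa F_m^\kappa .
\]
Here $\kappa$ is $J$-dominant, and each such $\kappa\le\mu$ occurs once $m$ is
large. Every $F_m^\kappa$ has constant term $1$. By (1) and induction on
$\mu-\kappa$, each $c_{m\omega,\,\mu}^{m\omega+\kappa}$ has a limit $c(\kappa)$,
and
\[
\Phi P_\mu=\sum_\kappa c(\kappa)\,\Phi P_\kappa^J .
\]
Since $\Phi$ is invertible in $\mathcal A$, we conclude that
$c(\kappa)=b_\mu^\kappa$. \qed

\begin{rem}
In the Jacobi case, Steps 2 and 3 apply to any $R$ and any $J$ that omits one
node. Take $R=E_8$, omit the trivalent node, and let $k=2$. Then
\[
b_\vt^0=\gamma(E_8)-\gamma(A_1)-\gamma(A_2)-\gamma(A_4)
=\tfrac{480}{59}-\tfrac43-\tfrac{12}5-\tfrac{40}9=-\tfrac{112}{2655}.
\]
So for $E_8$, nonnegativity also fails at $k=2$, and by continuity slightly
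below it.
\end{rem}

\section{Proof of Proposition \ref{prop:mean}.}\label{sec:mean}

\subsection{Relations from the affine Weyl group.}

We first consider the Macdonald case; by continuity we may assume $t>0$. For an
affine root $a=\alpha+n\delta$, put $e^a=q^ne^\alpha$. The simple affine roots
are the $\alpha_i$ and $\delta-\theta$. Set
\[
K=\prod_{a>0}\frac{1-e^a}{1-te^a}
=\Delta_I\prod_{\alpha\in R^+}\frac{1-te^{-\alpha}}{1-e^{-\alpha}} .
\]
The average over $W$ of the last product is a positive constant \cite{Mac3}.
So the functional $x(f)=\int fK/\int K$ agrees with $\av{f}$ on $W$-invariant
$f$. We write $x(\mu)$ for $x(e^\mu)$.

\begin{lem}\label{lem:rel}
Let $a=\alpha+n\delta$ be a simple affine root.
\begin{enumerate}
\item[\rm(1)] If $\pair{\mu}{\alpha^\vee}=-1$, then $x(\mu)=tq^nx(\mu+\alpha)$.
\item[\rm(2)] We have $q^{-n}x(-\alpha)+1-t-tq^nx(\alpha)=0$.
\end{enumerate}
\end{lem}

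\begin{proof}
For $\xi$ in the closed fundamental alcove, consider the translated torus on
which $|e^\mu|=q^{\pair{\mu}{\xi}}$ for all $\mu$. There $|te^b|\le t<1$ for all
positive affine roots $b$, so $K$ is holomorphic nearby. By Cauchy's theorem, we
may integrate $fK$ over any of these tori.

Choose $\xi$ on the wall of $a$. The reflection
$s_a\colon e^\mu\mapsto e^\mu(e^a)^{-\pair{\mu}{\alpha^\vee}}$ preserves the
corresponding torus and its Haar measure. It permutes the positive affine roots
other than $a$, so it fixes $K(1-te^a)/(1-e^a)$. Hence
$x\bigl((1-te^a)g\bigr)=0$ for every Laurent polynomial $g$ such that $(1-e^a)g$
is anti-invariant under $s_a$. Taking $g=e^\mu$ gives (1), and taking
$g=1+e^{-a}$ gives (2).
\end{proof}

\subsection{The mean value of the short roots.}

Let $\beta\ne\vt$ be a positive short root. Then
$\pair{\beta}{\alpha_i^\vee}=-1$ for some $i$, and $\beta+\alpha_i$ is again a
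positive short root. Lemma~\ref{lem:rel}\,(1) gives
\[
x(\beta)=t\,x(\beta+\alpha_i),\qquad x(-\beta-\alpha_i)=t\,x(-\beta).
\]
Repeating this connects every positive short root to $\vt$. So there are
constants $A$ and $B$ such that, for all positive short $\beta$,
\[
x(\beta)=A\,t^{1-\Ht\beta},\qquad x(-\beta)=B\,t^{\Ht\beta-1}.
\]
Lemma~\ref{lem:rel}\,(2), applied to a short simple root, gives $B+1-t-tA=0$.

Suppose that the rank is at least two. Then there is a positive short root
$\beta$ with $\pair{\beta}{\theta^\vee}=1$, and $\theta-\beta$ is a positive
short root. Lemma~\ref{lem:rel}\,(1) for $a=\delta-\theta$ gives
$x(\beta)=tq\,x(\beta-\theta)$, that is, $A=qt^{h-2}B$. Therefore
\[
B=-\frac{1-t}{1-qt^{h-1}},\qquad A=qt^{h-2}B .
\]
In rank one we use Lemma~\ref{lem:rel}\,(2) for $a=\delta-\theta$ instead. The
resulting linear system has a unique solution, given by the same formulas with
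$h=2$. Summing $-x(\beta)$ over all short roots proves \eqref{eq:gammaM}.

In the Jacobi case, apply \eqref{eq:rec} with $\lambda=\vt$ and $\mu=0$. Only
the terms with $j=1$ and $\alpha$ short contribute, so
$E(\vt)\gamma(R)=k_sN_s(\vt,\vt)$. Since
$E(\vt)=(\vt,\vt)(1+\pair{\rho_k}{\vt^\vee})$, we obtain \eqref{eq:gammaJ}. \qed

\section{Proof of Proposition \ref{prop:D4}.}\label{sec:D4}

Throughout this section we are in the Jacobi case with $R=D_4$, and
$J=\{1,3,4\}$ is the set of end nodes.

\subsection{A generating function.}

Grade $\mathcal A$ by $\deg e^{-\beta}=\pair{\beta}{\theta^\vee}$, which is the
coefficient of $\alpha_2$ in $\beta$. By \eqref{eq:b},
\[
b_{n\theta}^{(n-j)\theta}=\av{e^{j\theta}F_n^0}_J,
\qquad F_n^0=e^{-n\theta}P_{n\theta}.
\]
Only the part of $F_n^0$ of degree $2j$ contributes. That part is
$W_J$-invariant. So if $e^{-\beta}$ occurs in it, then the coefficients of
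$\alpha_1,\alpha_3,\alpha_4$ in $\beta$ lie between $0$ and $2j$. Its support
thus lies in a finite set independent of $n$. By
Proposition~\ref{prop:lim}\,(1), the limit $g_j$ exists and equals
$\av{e^{j\theta}\Phi_{2j}}_J$, where $\Phi_{2j}$ is the part of $\Phi$ of degree
$2j$.

The set $R^+\setminus R_J$ consists of $\theta$ and the eight roots
$\frac12(\theta\pm\alpha_1\pm\alpha_3\pm\alpha_4)$. Substitute $e^{-\theta}=s^2$
and $(e^{\alpha_1},e^{\alpha_3},e^{\alpha_4})=(e^{2ia},e^{2ib},e^{2ic})$, and put
\[
\ell_1=-a+b+c,\quad \ell_2=a-b+c,\quad \ell_3=a+b-c,\quad
\ell_0=-(\ell_1+\ell_2+\ell_3).
\]
The map $(a,b,c)\mapsto(\ell_1,\ell_2,\ell_3)$ is a surjective homomorphism of
tori, so it preserves Haar measure. Write $\|y\|=|1-e^{iy}|$. For $|s|<1$ we get
\begin{equation}\label{eq:G}
G(s):=\sum_{j\ge0}g_js^{2j}=Z^{-1}(1-s^2)^{-k}\,\mathcal I(s),
\end{equation}
where $Z>0$ is a constant and
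\begin{align*}
\mathcal I(s)&=\int_{(\BR/2\pi\BZ)^3}w(\ell)\prod_{r=0}^3u_s(\ell_r)\;
d\ell_1\,d\ell_2\,d\ell_3,\\
u_s(y)&=(1-se^{iy})^{-k}(1-se^{-iy})^{-k},\\
w(\ell)&=\bigl(\|\ell_1+\ell_2\|\,\|\ell_1+\ell_3\|\,\|\ell_2+\ell_3\|\bigr)^{2k}.
\end{align*}
The powers are principal values. The odd powers of $s$ drop out under
$a\mapsto a+\pi$; in this section $\pi$ is the usual constant.

\subsection{Growth along the two axes.}

Let $k>1$, let $1/2\le\sigma<1$, and put $\varepsilon=1-\sigma$. The letter $C$
denotes constants that depend only on $k$.

\begin{lem}\label{lem:real}
We have $0\le\mathcal I(\sigma)\le C\varepsilon^{1-2k}$.
\end{lem}

\begin{proof}
We have $u_\sigma(y)=(\varepsilon^2+\sigma\|y\|^2)^{-k}$. Since the four $\ell_r$
sum to zero, $w=\prod_{r\ne p}\|\ell_p+\ell_r\|^{2k}$ for each $p\in\{0,1,2,3\}$.
Choose $p$ with $\|\ell_p\|$ minimal. Then $\|\ell_p+\ell_r\|\le2\|\ell_r\|$, so
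$w\prod_{r\ne p}u_\sigma(\ell_r)\le C$. Hence the integrand is at most
$C\sum_pu_\sigma(\ell_p)$. Each $\ell_p$ is uniformly distributed, and
$\int_0^{2\pi}u_\sigma(y)\,dy\le C\varepsilon^{1-2k}$.
\end{proof}

\begin{lem}\label{lem:imag}
As $\sigma\to1$, the quantity $\varepsilon^{4k-3}\,\mathcal I(i\sigma)$ tends to
a positive real number.
\end{lem}

\begin{proof}
Cut the torus into the eight cubes
\[
\ell_r=\eta_r\frac\pi2+\varepsilon v_r,\qquad
|\varepsilon v_r|\le\frac\pi2,\qquad \eta_r=\pm1\qquad(r=1,2,3).
\]
On such a cube, $\ell_0\equiv\eta_0\pi/2+\varepsilon v_0$ modulo $2\pi$, where
$v_0=-(v_1+v_2+v_3)$ and $\eta_0=\eta_1\eta_2\eta_3$. For $\eta=\pm1$ and fixed
$v$,
\[
\varepsilon^k\,u_{i\sigma}\Bigl(\eta\frac\pi2+\varepsilon v\Bigr)
\longrightarrow2^{-k}(1+i\eta v)^{-k}.
\]
The left side is bounded in absolute value by $C$ for all $v$, and by
$C(1+|v|)^{-k}$ when $|\varepsilon v|\le\pi/2$. So in the variables
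$v_1,v_2,v_3$, the integrand of $\varepsilon^{4k-3}\mathcal I(i\sigma)$ is
dominated by $C\prod_{r=1}^3(1+|v_r|)^{-k}$. This is integrable because $k>1$.

The value of $w$ at the centre of a cube is zero unless $\eta_1=\eta_2=\eta_3$.
In that case it is $2^{6k}$, and $\eta_0=\eta_1$. These two cubes give equal
contributions, by $v\mapsto-v$. Dominated convergence therefore yields
\[
\lim_{\sigma\to1}\varepsilon^{4k-3}\mathcal I(i\sigma)
=2^{2k+1}\int_{\BR^3}\prod_{r=0}^3(1+iv_r)^{-k}\,dv_1\,dv_2\,dv_3 .
\]
Now $(1+iv)^{-k}=\int_0^\infty\varphi(y)e^{-ivy}\,dy$, where
$\varphi(y)=y^{k-1}e^{-y}/\Gamma(k)$. Insert this for $r=0$, and apply Fourier
inversion in $v_1,v_2,v_3$. The integral becomes
$(2\pi)^3\int_0^\infty\varphi(y)^4\,dy>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:D4}]
The existence of $g_j$ was shown above. Let $k>2$. By \eqref{eq:G} and
Lemmas~\ref{lem:real} and \ref{lem:imag}, there is $c>0$ such that, for $\sigma$
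close to $1$,
\[
G(\sigma)\le C\varepsilon^{1-3k},\qquad |G(i\sigma)|\ge c\,\varepsilon^{3-4k}.
\]
Suppose that only finitely many $g_j$ are negative. Then
$|G(i\sigma)|\le G(\sigma)+C$ for all $\sigma$. This is impossible as
$\varepsilon\to0$, since $4k-3>3k-1>0$. The proposition follows, and with it the
proof of Theorem~\ref{thm:main} is complete.
\end{proof}

\appendix
\section{Appendix.}\label{sec:app}

\subsection{Type $A$ at $t=0$.}

We recall the known positive half of Corollary~\ref{cor:whit}. In type $A$, the
$c_{\lambda\mu}^\nu$ are structure constants of Macdonald symmetric functions,
indexed by partitions. By the duality of \cite[VI, \S7]{Mac1}, the constant for
$(\lambda,\mu,\nu)$ at $(q,0)$ is a positive multiple, for $0<q<1$, of the
constant for the conjugate partitions at $(0,q)$. The latter is a
Hall--Littlewood structure constant. By \cite[III, \S3]{Mac1}, it is a power of
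$q$ times a Hall polynomial evaluated at $q^{-1}$. Hall polynomials in $p$ have
nonnegative coefficients when expanded in powers of $p-1$ \cite{Mal}. Hence the
constant is nonnegative for $0<q<1$.

{\small
\begin{thebibliography}{Mac3}

\bibitem[CI]{CI} V. Chari and B. Ion, BGG reciprocity for current algebras,
{\it Compos. Math.} {\bf 151} (2015), 1265--1287.

\bibitem[C]{C} I. Cherednik, Double affine Hecke algebras and Macdonald's
conjectures, {\it Ann. of Math.} (2) {\bf 141} (1995), 191--216.

\bibitem[vD1]{vD99} J. F. van Diejen, Properties of some families of
hypergeometric orthogonal polynomials in several variables,
{\it Trans. Amer. Math. Soc.} {\bf 351} (1999), 233--270.

\bibitem[vD2]{vD03} J. F. van Diejen, Asymptotic analysis of (partially)
orthogonal polynomials associated with root systems,
{\it Int. Math. Res. Not.} {\bf 2003}, 387--410.

\bibitem[vDE]{vDE} J. F. van Diejen and E. Emsiz, A generalized Macdonald
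operator, {\it Int. Math. Res. Not.} {\bf 2011}, 3560--3574.

\bibitem[G]{G} G. Gasper, Linearization of the product of Jacobi polynomials
I, II, {\it Canad. J. Math.} {\bf 22} (1970), 171--175, 582--593.

\bibitem[HS]{HS} G. Heckman and H. Schlichtkrull, ``Harmonic Analysis and Special
Functions on Symmetric Spaces'', Academic Press, San Diego, 1994.

\bibitem[Mac1]{Mac1} I. G. Macdonald, ``Symmetric Functions and Hall
Polynomials'', 2nd Edition, Oxford University Press, 1995.

\bibitem[Mac2]{Mac2} I. G. Macdonald, Orthogonal polynomials associated with root
systems, {\it S\'em. Lothar. Combin.} {\bf 45} (2000), Art. B45a.

\bibitem[Mac3]{Mac3} I. G. Macdonald, The Poincar\'e series of a Coxeter group,
{\it Math. Ann.} {\bf 199} (1972), 161--174.

\bibitem[Mal]{Mal} F. M. Maley, The Hall polynomial revisited,
{\it J. Algebra} {\bf 184} (1996), 363--371.

\bibitem[Mat]{Mat} K. Matveev, Macdonald-positive specializations of the algebra
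of symmetric functions: proof of the Kerov conjecture,
{\it Ann. of Math.} (2) {\bf 189} (2019), 277--316.

\bibitem[P]{P} J. Parkinson, Buildings and Hecke algebras,
{\it J. Algebra} {\bf 297} (2006), 1--49.

\bibitem[RV]{RV} M. R\"osler and M. Voit, Sonine formulas and intertwining
operators in Dunkl theory, {\it Int. Math. Res. Not.} {\bf 2021}, 13202--13230.

\bibitem[Sc]{Sc} C. Schwer, Galleries, Hall--Littlewood polynomials, and
structure constants of the spherical Hecke algebra,
{\it Int. Math. Res. Not.} {\bf 2006}, Art. ID 75395.

\bibitem[St]{St} R. P. Stanley, Some combinatorial properties of Jack symmetric
functions, {\it Adv. Math.} {\bf 77} (1989), 76--115.

\bibitem[Y]{Y} M. Yip, A Littlewood--Richardson rule for Macdonald polynomials,
{\it Math. Z.} {\bf 272} (2012), 1259--1290.

\end{thebibliography}
}

\end{document}
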